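\documentclass[11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qb}{\bar q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\lmax}{\lambda_{\max}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textit{#1.}\hspace{0.5em}}

\title{The $t$-spacing test for a spiked tensor is asymptotically most powerful}
\author{Claude}
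\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric tensor $Y=\lambda\,e^{\otimes k}+\sigma W$ of order $k\ge3$ on $\mathbb R^{d}$ is observed, with Gaussian
noise of unknown level. Aza\"is, Dalmao and De Castro proved, for odd $k$, that the $t$-spacing test of $\lambda=0$
is consistent above $\lambda/\sigma=C_{k}\sqrt d$, with $C_{3}=7.70$ and $C_{k}\sim2^{k/2}\sqrt k$. They left its
threshold open. We find its whole limiting power curve, for every $k\ge3$. As $d\to\infty$, uniformly in $\lambda$,
the power at level $\alpha$ is $\alpha+(1-\alpha)\Phi\big(a_{k}(\lambda/\sigma-\beta_{k}\sqrt d)\big)+o(1)$. Here
$a_{k}$ is explicit and $\beta_{k}$ is the information-theoretic threshold, with $\beta_{3}=1.207$ and
$\beta_{k}\sim\sqrt{\log k}$. No test has an asymptotically larger worst-case power, at any amplitude, even if it
knows $\sigma$ and $\lambda$. This determines the critical window of detection in tensor principal component
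analysis. We also identify the exponential rate of the probability of a miss when $\lambda/\sigma\gg\sqrt d$. Finally,
the risk of the maximum likelihood direction is equivalent to the minimax risk whenever $d+\lambda/\sigma\to\infty$.
\end{abstract}

\smallskip\noindent\textbf{MSC2020 subject classifications.} Primary 62F05, 60G60; secondary 62C20, 60B20, 82B44

\section{Introduction}\label{sec:intro}

Let $W$ be a standard Gaussian symmetric tensor of order $k\ge3$ on $\mathbb R^{d}$. We are given
$Y=\lambda\,e^{\otimes k}+\sigma W$, and none of $\lambda\ge0$, $e\in\Sph^{d-1}$ and $\sigma>0$ is known. Tensor
principal component analysis \citep{RM} asks whether $\lambda=0$ and, if not, where $e$ is. Both questions lead to the
profile likelihood $Z(t)=\langle Y,t^{\otimes k}\rangle$. Its maximiser $\hat t$ estimates $e$. The gap between its
maximum and its second maximum gives the spacing statistic $\bS$ and the $t$-spacing statistic $\bT$ of
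\citet{ADD24}. Both are exact $p$-values in every dimension, and $\bT$ does not use $\sigma$.

\medskip

The power of these tests was first studied by \citet{ADD26}, for odd $k$. Their Theorem~3 shows that $\bT$ has power
tending to one as $d\to\infty$ if $\lambda/(\sigma\sqrt d)$ tends to a limit above a constant $C_{k}$. This constant is
$7.70$ for $k=3$ and grows exponentially with $k$. The information-theoretic threshold $\beta_{k}$ is $1.207$ for $k=3$
and grows like $\sqrt{\log k}$. Their Remark~3 leaves open where the test stands between the two. We show that it
stands at $\beta_{k}$, and that it remains optimal inside the window of width $O(1)$ in which detection becomes possible.

\paragraph{Contributions} The order $k\ge3$ is fixed, and may be odd or even. We take $\sigma=1$ in the formulas.
\begin{enumerate}
\item \emph{Power.} As $d\to\infty$, uniformly in $\lambda\ge0$,
\[\PP_{\lambda}\{\bT\le\alpha\}=\alpha+(1-\alpha)\,\Phi\big(a_{k}(\lambda-\beta_{k}\sqrt d)\big)+o(1).\]
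The same expression bounds the worst-case power of every test of level $\alpha$ (Theorem~\ref{thm:power}). So in large
dimension neither exactness nor ignorance of $\sigma$ costs any power. We also obtain the limits of the likelihood
ratio and of the total variation distance in the critical window.
\item \emph{Deficiency exponent.} When $\lambda/\sqrt d\to\infty$, the test $\bS$ misses the signal with probability
$\exp\big(-(1+o(1))\,k\lambda^{2}/(2(3k-2))\big)$, and so does $\bT$ if $d\to\infty$ (Theorem~\ref{thm:exponent}). For
$\bS$ at fixed $d$, \citet{ADD26} proved one inequality and left the other open. Their bounds in closed form need
$\lambda$ at least of order $d^{k/2}$.
\item \emph{Minimax estimation.} The risk of $\hat t$, divided by the minimax risk, tends to one as $d+\lambda\to\infty$
(Theorem~\ref{thm:estim}). \citet{ADD26} proved this for fixed $d$ and $\lambda\to\infty$.
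\end{enumerate}

\paragraph{The argument} Near $e$ the field $Z$ has a distinguished local maximum $t^{*}$, whose height is
asymptotically Gaussian with a variance of order one. In the critical window this height competes with the maximum
of the noise. If $t^{*}$ wins, it wins by a margin of order one and the test rejects. If it loses, the observation
looks like pure noise to every test. The last point is the main difficulty. We prove it by a second moment computation
that is truncated by means of the critical points of $Z$.

\paragraph{Related work} The threshold $\beta_{k}$ comes from \citet{JLM}, who build on \citet{Les}. They prove that the
total variation distance tends to $0$ below $\beta_{k}$ and to $1$ above it, for even $k\ge6$. For every $k\ge3$ they find
the limit of $\max Z/\sqrt d$, and away from $\beta_{k}$ they find the overlap of $\hat t$ and show that it is optimal.
Non-sharp bounds for all $k$ are in \citet{PWB}. These results do not describe the critical window, and we know of no
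earlier result that does. The likelihood ratio is the normalised partition function of the spherical pure $k$-spin
model; for its concentration in the replica symmetric phase see \citet{HMP}. At the critical temperature we find the
limit $1/2$, which \citet{BKL} proved for the random energy model.

Several of our tools are borrowed. The complexity function of Section~\ref{sec:planted} is that of \citet{BMMN}, after
\citet{ABC}. Sharp asymptotics for the mean number of deep extrema of spiked models are due to \citet{ABL}. The ground
state of a band is taken from \citet{CS}, as in \citet{JLM}. Splitting a partition function into bands around critical
points is the method of \citet{Subag}, and second moments conditioned on the noise appear in \citet{PWB}. The use of
convexity and isoperimetry to bound a partition function from below is due to \citet[Section~2.2]{Tal}.

\paragraph{Notation} We write $N=d-1\ge2$, $m=\binom{d+k-1}{k}$, $\rho^{2}=k/(2(k-1))$ and $\psi_{t}=t^{\otimes k}$. The
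standard Gaussian distribution function is $\Phi$. For odd $k$, $M=\Sph^{d-1}$. For even $k$, $M$ is the sphere with $t$ and
$-t$ identified, and a point is represented so that its overlap with the reference point at hand is nonnegative. The
gradient and the Hessian on $M$ are $\nabla$ and $\nabla^{2}$. ``With high probability'' means with probability tending to
one. The positive constants $C$ and $\kappa$ do not depend on $d$ and may change from line to line. Standard Gaussian
inequalities (concentration, isoperimetry, Sudakov--Fernique) are used freely.

\section{The model, the tests and the threshold}\label{sec:model}

\subsection{The second maximum and the normalised Hessian}

The symmetric tensors form a Euclidean space of dimension $m$, and $W$ is its standard Gaussian vector. By scaling we
take $\sigma=1$. Then $Z(t)=\lambda\langle e,t\rangle^{k}+X(t)$ with $X(t)=\langle W,\psi_{t}\rangle$. We write $\PP_{\lambda}$
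for the law of $Y$ at a fixed $e$, and $\bar\PP_{\lambda}$ for its average over a uniform $e$. By the theorem of \citet{Ban},
$|Y|_{*}=\max_{t}|\langle Y,\psi_{t}\rangle|$ bounds the multilinear form $Y[\cdot,\dots,\cdot]$ on unit vectors. Put
$\cX=|W|_{*}$. Since
\begin{equation}\label{eq:SF}
\E\big(X(s)-X(t)\big)^{2}=2(1-\langle s,t\rangle^{k})\le k\|s-t\|^{2},
\end{equation}
the Sudakov--Fernique inequality and concentration give $\E\cX^{4}\le CN^{2}$.

Let $P_{t}^{\perp}$ be the projection onto the orthogonal complement of $\psi_{t}$ and of its derivatives along $M$. The
variables $Z(t)$, $\nabla Z(t)$ and $P_{t}^{\perp}Y$ are independent. With $c=\langle e,t\rangle$, the gradient has mean
$\lambda kc^{k-1}(e-ct)$ and covariance $k\,\Id$. For $s=rt+\sqrt{1-r^{2}}\,w$, with $w\perp t$ a unit vector,
\begin{equation}\label{eq:layers}
P_{t}^{\perp}\psi_{s}=\sum_{j=2}^{k}\tbinom kj\,r^{k-j}(1-r^{2})^{j/2}\operatorname{Sym}\big(t^{\otimes(k-j)}\otimes w^{\otimes j}\big).
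\end{equation}
If $s'$ has the coordinates $(r',w')$ and $z=\langle w,w'\rangle$, then
\begin{equation}\label{eq:D}
\langle P_{t}^{\perp}\psi_{s},P_{t}^{\perp}\psi_{s'}\rangle=D(r,r',z):=\sum_{j=2}^{k}\tbinom kj(rr')^{k-j}\big((1-r^{2})(1-r'^{2})\big)^{j/2}z^{j}.
\end{equation}
In particular $D(r,r,1)=1-r^{2k}-kr^{2k-2}(1-r^{2})$. The helix, the second maximum and the normalised Hessian of
\citet{ADD24} are
\[
Z^{|t}(s)=\frac{\langle Y,P_{t}^{\perp}\psi_{s}\rangle}{1-r^{k}},\qquad \lambda_{2}^{t}=\sup_{s\ne t}Z^{|t}(s),\qquad
\Omega_{t}=\frac{\nabla^{2}Z(t)}{k}+Z(t)\,\Id=(k-1)\,Y[t,\dots,t,\cdot,\cdot]\big|_{t^{\perp}} .
\]
All three are functions of $P_{t}^{\perp}Y$. As $r\to1$, $Z^{|t}(s)\to w^{\top}\Omega_{t}w$, so
$\lmax(\Omega_{t})\le\lambda_{2}^{t}$. At a critical point, $Z(s)-Z(t)=(1-r^{k})(Z^{|t}(s)-Z(t))$. So a critical point is a
global maximiser if and only if $Z(t)\ge\lambda_{2}^{t}$.

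We shall need the bounds
\begin{equation}\label{eq:helixbounds}
|Z^{|t}(s)|\le2^{k}|Y|_{*},\qquad \|P_{t}^{\perp}\psi_{s}\|\le(1-r^{k})/\rho .
\end{equation}
The first follows from~\eqref{eq:layers} and $1-r^{k}\ge1-r^{2}$. The second is Lemma~B.1 of \citet{ADD26}. It is enough
to check it for $r\in[0,1]$. The function $\rho^{-2}(1-r^{k})^{2}-D(r,r,1)$ vanishes at $1$, and its derivative is
$-4(k-1)r^{k-1}\big(1-r^{k}-\frac k2r^{k-2}(1-r^{2})\big)\le0$.

\subsection{The two tests}

The maximum $\lambda_{1}=\max Z$ is a convex function of $Y$, and $\psi_{t}$ is a subgradient for every maximiser $t$. So
the maximiser $\hat t\in M$ is almost surely unique. Let $\lambda_{2}=\lambda_{2}^{\hat t}$ and $\Omega=\Omega_{\hat t}$, with
eigenvalues $\omega_{1},\dots,\omega_{N}$. Both statistics have the form
\[
\frac{H(\lambda_{1})}{H(\lambda_{2})},\qquad H(\ell)=\int_{\ell}^{\infty}\det(u\,\Id-\Omega)\,\varpi(u)\dd u .
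\]
For $\bS$ the weight is $\varpi(u)=\ee^{-u^{2}/2}$. For $\bT$ it is $\varpi(u)=(\|P_{\hat t}^{\perp}Y\|^{2}+u^{2})^{-m/2}$; this is
the Student form of \citet{ADD24,ADD26} after a change of variable. The tests reject when the statistic is at most
$\alpha\in(0,1)$. By invariance under rotations their powers do not depend on $e$.

The Kac--Rice formula, in the form of \citet[Appendix~A]{ADD26}, reads
\begin{equation}\label{eq:kr}
\E\sum_{t:\,\nabla Z(t)=0}F(t,Y)=\int_{M}\E\Big[\big|\det\nabla^{2}Z(t)\big|\,F(t,Y)\ \Big|\ \nabla Z(t)=0\Big]\,p_{\nabla Z(t)}(0)\dd t .
\end{equation}
It holds for every Borel $F\ge0$, since the two sides are finite measures that agree on open sets. The parity of $k$
plays no role in it. The next lemma is due to \citet{ADD24} for odd $k$. We include a proof that also covers even $k$.

\begin{lemma}[Exactness]\label{lem:exact}
Under $\PP_{0}$, the statistics $\bS$ and $\bT$ are uniform on $(0,1)$.
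\end{lemma}

\begin{proof}
Apply~\eqref{eq:kr} with the factor $\mathbf 1\{Z(t)\ge\lambda_{2}^{t}\}$. Up to a rotation, the pair
$(\lambda_{1},P_{\hat t}^{\perp}Y)=(u,V)$ has a density on $\mathbb R\times\mathbb R^{m-d}$ proportional to
$\det(u\,\Id-\Omega(V))\,\ee^{-(u^{2}+\|V\|^{2})/2}\,\mathbf 1\{u\ge\lambda_{2}(V)\}$. Given $V$, $\bS$ is the survival function
of $u$, evaluated at $u$. Now put $V=\varrho\,V_{1}$ and $u=\varrho x$, with $\|V_{1}\|=1$. The factor that depends on $\varrho$
is $\varrho^{m-1}\ee^{-\varrho^{2}(1+x^{2})/2}$. So, given $V_{1}$, the density of $x$ is proportional to
$\det(x\,\Id-\Omega(V_{1}))(1+x^{2})^{-m/2}$ on $[\lambda_{2}(V_{1}),\infty)$, and $\bT$ is its survival function.
\end{proof}

Let $Q(u)=-u\,\varpi'(u)/\varpi(u)$. For $\bS$ it is $u^{2}$. For $\bT$,
\begin{equation}\label{eq:Q}
Q(u)=\frac{mu^{2}}{\|P_{\hat t}^{\perp}Y\|^{2}+u^{2}}\ \ge\ \frac{mu^{2}}{\|W\|^{2}+u^{2}},
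\end{equation}
because $\|W\|^{2}=\|Y\|^{2}-2\lambda Z(e)+\lambda^{2}\ge\|Y\|^{2}-\lambda_{1}^{2}=\|P_{\hat t}^{\perp}Y\|^{2}$. The next lemma is a variant of
Lemma~1 of \citet{ADD26}.

\begin{lemma}[Dilation]\label{lem:dil}
{\rm(i)} Let $\ell>0$ and $\lambda_{2}\le\ell\le\lambda_{1}$. If $Q(u)-\sum_{i}u/(u-\omega_{i})\ge K$ for all $u>\ell$, then the
statistic is at most $(\ell/\lambda_{1})^{K-1}$.
{\rm(ii)} If $\lambda_{2}>0$, then $\bT\ge(\lambda_{2}/\lambda_{1})^{m}$ and
$\bS\ge(\lambda_{2}/\lambda_{1})\,\ee^{-(\lambda_{1}^{2}-\lambda_{2}^{2})/2}$.
\end{lemma}

\begin{proof}
(i) Let $\vartheta=\lambda_{1}/\ell$. The integrand of $H$ at $\vartheta u$ is at most $\vartheta^{-K}$ times its value at $u$. So
$H(\lambda_{1})\le\vartheta^{1-K}H(\ell)\le\vartheta^{1-K}H(\lambda_{2})$.
(ii) The determinant increases on $[\lambda_{2},\infty)$. For $\bT$, dilate $u$ by $\lambda_{1}/\lambda_{2}$ and use $Q\le m$. For
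$\bS$, substitute $u'=(u^{2}+\lambda_{1}^{2}-\lambda_{2}^{2})^{1/2}$, for which $\mathrm{d}u'/\mathrm{d}u\ge\lambda_{2}/\lambda_{1}$.
\end{proof}

\subsection{The threshold}

The threshold of \citet{JLM} is given by
\[\beta_{k}^{2}=\min_{0<x<1}\frac{-\log(1-x)-x}{x^{k}} .\]
Let $q(\beta)$ be the largest root in $(0,1)$ of
\begin{equation}\label{eq:q}
k\beta^{2}q^{k-2}(1-q)=1 .
\end{equation}
We write $\qb=1-q$ and $q_{k}=q(\beta_{k})$, and we put
\begin{gather*}
c(\beta)=\sqrt q,\qquad v(\beta)=\beta q^{k/2}+\sqrt{k\qb},\qquad v_{k}=v(\beta_{k}),\qquad
a_{k}=\frac{q_{k}^{k/2}}{\sqrt{1-k\qb_{k}/2}},\\
\theta_{\beta}(c)=\sqrt{k(k-1)}\,\beta\,c^{k-2}(1-c^{2}).
\end{gather*}

\begin{lemma}[The constants]\label{lem:const}
The function $q$ is smooth and increasing on an open interval that contains $[\beta_{k},\infty)$, and
$\beta_{k}^{2}q_{k}^{k}+q_{k}+\log\qb_{k}=0$. For $\beta\ge\beta_{k}$:
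\begin{itemize}
\item[\rm(i)] $(k-2)\qb<\frac25$, so that $(k-1)\qb<\frac45$ and $q^{k-2}>\frac35$;
\item[\rm(ii)] $\theta_{\beta}(c(\beta))=\sqrt{(k-1)\qb}$ and $\theta_{\beta}(c(\beta))\,\max_{[0,1]}\theta_{\beta}<1$;
\item[\rm(iii)] $\beta^{2}D(r,c(\beta),1)<\frac12$ for $r=c(\beta)$ and for $r=0$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:const}. Part (i) gives $\beta_{k}^{2}\ge-\log\qb_{k}-1\ge\log k-O(1)$, and the choice
$x=1-1/(k\log k)$ then gives $\beta_{k}\sim\sqrt{\log k}$. The last column below is the constant of \citet{ADD26}.

\begin{center}\small
\begin{tabular}{@{}lccccc@{}}
\toprule
$k$ & $\beta_{k}$ & $q_{k}$ & $v_{k}$ & $a_{k}$ & $C_{k}$\\
\midrule
3 & 1.207 & 0.645 & 1.657 & 0.758 & 7.70\\
4 & 1.406 & 0.805 & 1.794 & 0.829 & --\\
5 & 1.532 & 0.871 & 1.888 & 0.860 & 21.74\\
7 & 1.695 & 0.928 & 2.015 & 0.890 & 47.06\\
\bottomrule
\end{tabular}
\end{center}

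\section{The planted maximum}\label{sec:planted}

In this section $d\to\infty$ and
\begin{equation}\label{eq:regime}
b:=\lambda/\sqrt N\ \longrightarrow\ \beta\in[\beta_{k},\infty).
\end{equation}
We write $q=q(\beta)$. The \emph{coordinates} of a point $t$ are $c=\langle e,t\rangle$ and $v=Z(t)/\sqrt N$.

\subsection{The mean number of critical points}

Let $\gamma=\sqrt{k/(k-1)}$. For $\gamma v>2$ let $y\in(0,1)$ solve $y+1/y=\gamma v$, and put
\begin{gather*}
f_{\beta}(c,v)=\tfrac12\log(1-c^{2})+\beta vc^{k}-\tfrac12\beta^{2}\big(c^{2k}+kc^{2k-2}(1-c^{2})\big),\\
g(v)=\tfrac12\big(1+\log(k-1)-v^{2}+y^{2}\big)-\log y,\qquad \Sigma_{\beta}(c,v)=f_{\beta}(c,v)+g(v).
\end{gather*}
At a point $t$ of overlap $c$, let $\PP_{c,v}$ be the law of $Y$ given $\nabla Z(t)=0$ and $Z(t)=\sqrt Nv$. This
conditioning does not change the law of $P_{t}^{\perp}Y$. In particular
\[\Omega_{t}=\gamma^{-1}\sqrt N\,\big(J+\theta_{b}(c)\,ww^{\top}\big),\]
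where $w$ is the direction of $e-ct$ and $J$ is a GOE matrix of size $N$ with $\E J_{ij}^{2}=(1+\delta_{ij})/N$. Let
\[\cD=y^{N}\ee^{-Ny^{2}/2}\,\big|\det\big(\gamma v\,\Id-J-\theta ww^{\top}\big)\big|,\qquad\theta=\theta_{b}(c).\]

Let $F$ be invariant under the rotations that fix $e$, and supported in $\{\gamma v>2\}$. In~\eqref{eq:kr} the volume
element is $|\Sph^{N-1}|(1-c^{2})^{(N-2)/2}\dd c$. The density of the gradient at $0$ is
$(2\pi k)^{-N/2}\exp(-\frac12Nkb^{2}c^{2k-2}(1-c^{2}))$. The variable $v$ has the law $\mathcal N(bc^{k},1/N)$. The determinant is
$(Nk(k-1))^{N/2}y^{-N}\ee^{Ny^{2}/2}\cD$. Multiplying these factors and using Stirling's formula,
\begin{equation}\label{eq:kr2}
\E\sum_{t:\,\nabla Z(t)=0}F(t,Y)=K_{N}\iint\ee^{N\Sigma_{b}(c,v)}\,\E_{c,v}[\cD F]\,\frac{\mathrm{d}c\dd v}{1-c^{2}},
\qquad K_{N}\sim\frac{N}{\pi\sqrt2}.
\end{equation}
Here $c$ ranges over $(-1,1)$ for odd $k$ and over $(0,1)$ for even $k$. This formula holds for every $\lambda\ge0$.

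\begin{lemma}[The determinant]\label{lem:det}
Let $x_{0}>2$. Uniformly in $\gamma v\ge x_{0}$ and in $\theta$ in a bounded set, $\E\cD^{2}\le C$. Uniformly in
$\gamma v\ge x_{0}$ and $|\theta|\le1$,
\[\E\cD=\frac{1-\theta y}{\sqrt{1-y^{2}}}+o(1).\]
\end{lemma}

\begin{lemma}[The complexity]\label{lem:Sigma}
{\rm(i)} Let $\beta$ be at least $\beta_{k}$, or close to it. At $(c(\beta),v(\beta))$ one has $y=\theta_{\beta}(c)=\sqrt{(k-1)\qb}$ and
$\Sigma_{\beta}=0$. The gradient of $\Sigma_{\beta}$ vanishes there, and its Hessian is negative definite with
\[\partial_{c}^{2}\Sigma_{\beta}=-\frac{(1-y^{2})(2-k\qb)}{\qb^{2}},\qquad \det\operatorname{Hess}\Sigma_{\beta}=\frac{2(1-y^{2})}{\qb^{2}} .\]
{\rm(ii)} One has $g(v_{k})=0$. The function $(\beta,c)\mapsto f_{\beta}(c,v_{k})$ and its gradient vanish at
$(\beta_{k},c(\beta_{k}))$. Moreover $f_{\beta_{k}}(c,v_{k})<0$ for $0<c<c(\beta_{k})$, and also for $c<0$ if $k$ is odd.
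\end{lemma}

The proofs are in Appendices~\ref{app:goe} and~\ref{app:const}.

\subsection{The maximum on a cap}

Let $c_{0}=\sqrt{(k-2)/(k-1)}$. By Lemma~\ref{lem:const}(i), $c_{0}<c(\beta)$. The \emph{cap} is the set
$\{\langle e,t\rangle\ge c_{0}\}$. The \emph{planted maximum} $t^{*}=t^{*}(e)$ is the maximiser of $Z$ on the cap; like $\hat t$, it
is almost surely unique. Let
\[U_{\epsilon}=\{(c,v):|c-c(\beta)|<\epsilon,\ |v-v(\beta)|<\epsilon\}.\]

\begin{proposition}[The planted maximum]\label{prop:planted}
Assume~\eqref{eq:regime}. The following holds for every small enough $\epsilon>0$.
\begin{itemize}
\item[\rm(i)] With high probability $t^{*}$ is a critical point with coordinates in $U_{\epsilon}$, and it is the only one. There is
$\epsilon'>0$ such that, with high probability, every point of the cap with $v\ge v(\beta)-\epsilon'$ has its coordinates in $U_{\epsilon}$.
\item[\rm(ii)] $Z(t^{*})-\sqrt N\,v(b)$ converges in law to $\mathcal N(0,1-k\qb/2)$.
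\item[\rm(iii)] Let $A_{t}$ be a family of events, invariant under the rotations that fix $e$. If
$\sup_{U_{\epsilon}}\PP_{c,v}(A_{t})\to0$, then $\PP_{\lambda}(A_{t^{*}})\to0$.
\item[\rm(iv)] For $\delta>0$, $\limsup\PP_{\lambda}\{0\le Z(t^{*})-\lambda_{2}^{t^{*}}\le\delta\}\le C\sqrt\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Localisation.} Let $G(c)=N^{-1/2}\max\{X(t):\langle e,t\rangle=c\}$. This maximum is over a sphere of radius
$\sqrt{1-c^{2}}$ in $\mathbb R^{N}$. By~\eqref{eq:SF} and the Sudakov--Fernique inequality, $\E G(c)\le\sqrt{k(1-c^{2})}$. The
field $X$ is $k\cX$-Lipschitz. So concentration and a finite net of angles give
\[G(c)\le\sqrt{k(1-c^{2})}+o_{\PP}(1),\quad\text{uniformly in }c.\]

At $c=c(\beta)$ this is an equality, by the following result \citep[Proposition~1]{CS}. Take a centred Gaussian field on
$\Sph^{N-1}$ with covariance $\xi(\langle w,w'\rangle)$, where $\xi$ is a polynomial with nonnegative coefficients and
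$\xi(0)=\xi'(0)=0$. Add the linear term $h_{0}\sqrt N\,w_{1}$. If $\xi'(1)+h_{0}^{2}\ge\xi''(1)$, then the maximum divided by
$\sqrt N$ tends to $(\xi'(1)+h_{0}^{2})^{1/2}$. On our band, $X$ has the covariance $(q+\qb\langle w,w'\rangle)^{k}$. Its constant part
is $O_{\PP}(1)$. After a rotation its linear part is $(h_{0}+o_{\PP}(1))\sqrt N\,w_{1}$, with $h_{0}^{2}=kq^{k-1}\qb$. The rest is
independent of it, with $\xi'(1)+h_{0}^{2}=k\qb$ and $\xi''(1)=k(k-1)\qb^{2}$. The condition holds, as $(k-1)\qb<1$.

The derivative of $\beta c^{k}+\sqrt{k(1-c^{2})}$ has the sign of $k\beta^{2}c^{2k-4}(1-c^{2})-1$, which decreases on
$[c_{0},1]$. So the only maximiser on $[c_{0},1]$ is $c(\beta)$, and
\begin{equation}\label{eq:envelope}
v(\beta)=\max_{c_{0}\le c\le1}\big\{\beta c^{k}+\sqrt{k(1-c^{2})}\big\},\qquad v'(\beta)=c(\beta)^{k}.
\end{equation}
This proves the second sentence of (i). It also shows that the coordinates of $t^{*}$ tend to $(c(\beta),v(\beta))$ in
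probability. So, with high probability, $t^{*}$ is interior to the cap and is a critical point.

\emph{The count.} By Lemma~\ref{lem:Sigma}(i), for small $\epsilon$ and large $N$ we have on $U_{\epsilon}$ that $\gamma v$ is bounded
away from $2$, that $0\le\theta_{b}\le1$, and that
\[N\Sigma_{b}(c,v)\le-\kappa\,(x_{1}^{2}+x_{2}^{2}),\qquad (x_{1},x_{2})=\sqrt N\,\big(c-c(b),\,v-v(b)\big).\]
Let $\nu_{N}$ be the mean counting measure of the critical points in $U_{\epsilon}$, in the variables $(x_{1},x_{2})$.
By~\eqref{eq:kr2} and Lemma~\ref{lem:det}, its density is at most $C\ee^{-\kappa(x_{1}^{2}+x_{2}^{2})}$. It converges pointwise to
\[\frac1{\pi\sqrt2}\,\frac{\sqrt{1-y^{2}}}{\qb}\,\exp\Big(\tfrac12\,x^{\top}\operatorname{Hess}\Sigma_{\beta}\,x\Big).\]
The determinant in Lemma~\ref{lem:Sigma}(i) shows that this limit has total mass $1$. It is a Gaussian density, whose second
coordinate has the variance $|\partial_{c}^{2}\Sigma_{\beta}|/\det\operatorname{Hess}\Sigma_{\beta}=1-k\qb/2$. The contribution of $t^{*}$ to
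$\nu_{N}$ has a mass that tends to $1$. So the mean number of the other critical points in $U_{\epsilon}$ tends to $0$, and the
law of the point $(x_{1},x_{2})$ of $t^{*}$ has the same limit as $\nu_{N}$. This proves (i) and (ii).

\emph{The marks.} By~\eqref{eq:kr2}, Lemma~\ref{lem:det} and the Cauchy--Schwarz inequality,
\[\PP_{\lambda}(A_{t^{*}})\le o(1)+C\iint_{U_{\epsilon}}\ee^{-\kappa(x_{1}^{2}+x_{2}^{2})}\,\PP_{c,v}(A_{t})^{1/2}\dd x_{1}\dd x_{2}.\]
This gives (iii). For (iv) take $A_{t}=\{\sqrt Nv-\delta\le\lambda_{2}^{t}\le\sqrt Nv\}$. The law of $\lambda_{2}^{t}$ under $\PP_{c,v}$
does not depend on $v$. So $\int\PP_{c,v}(A_{t})\dd x_{2}\le\delta$, and the Cauchy--Schwarz inequality in $x_{2}$ concludes.
\end{proof}

\begin{proposition}[The other critical points]\label{prop:others}
Assume~\eqref{eq:regime}.
\begin{itemize}
\item[\rm(i)] Let $\beta=\beta_{k}$. For every $\eta>0$ there is $\epsilon>0$ such that, with high probability, every critical point
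$t\ne t^{*}$ with $v\ge v_{k}-\epsilon$ has $|c|\le\eta$. For every $\delta>0$, with high probability, every critical point
$t\ne t^{*}$ has $Z(t)<\sqrt Nv_{k}+\delta$.
\item[\rm(ii)] If $\beta>\beta_{k}$, then $\hat t=t^{*}$ with high probability.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The critical points in the cap are covered by Proposition~\ref{prop:planted}(i). Let $c\le c_{0}$. The derivative
$\partial_{v}\Sigma_{b}=-v+bc^{k}+\gamma y$ decreases in $v$. At $(b,v)=(\beta_{k},v_{k})$ it is $-\beta_{k}(c(\beta_{k})^{k}-c^{k})$. So
$\partial_{v}\Sigma_{b}\le-\kappa$ for all $v\ge v_{k}-\epsilon$, if $\epsilon$ is small and $N$ is large.

On $\{c\le c_{0},\ |c|\ge\eta\}$, Lemma~\ref{lem:Sigma}(ii) bounds $\Sigma_{\beta_{k}}(c,v_{k})$ by a negative constant. By continuity in
$(b,v)$, which is uniform in $c$, the same holds for $\Sigma_{b}(c,v_{k}-\epsilon)$ if $\epsilon$ is small. Also
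$\ee^{N\Sigma_{b}}/(1-c^{2})\le C\ee^{(N-2)\Sigma_{b}}$. By~\eqref{eq:kr2} and Lemma~\ref{lem:det}, the mean number of critical points
in this range with $v\ge v_{k}-\epsilon$ is exponentially small.

Let now $|c|\le\eta$ with $\eta$ small. Since $k\ge3$, $\Sigma_{b}(c,v_{k})\le-c^{2}/2+bv_{k}|c|^{k}\le0$. So
$\Sigma_{b}(c,v)\le-\kappa(v-v_{k})$ for $v\ge v_{k}$. The mean number of critical points there with $v\ge v_{k}+\delta/\sqrt N$ is at
most $C\ee^{-\kappa\delta\sqrt N}$.

(ii) Let $Z'$ be the field with the same noise and the signal $\beta_{k}\sqrt N$. By (i) and
Proposition~\ref{prop:planted}, $\max Z'/\sqrt N\le v_{k}+o_{\PP}(1)$. So $Z/\sqrt N\le v_{k}+(\beta-\beta_{k})c_{0}^{k}+o_{\PP}(1)$ outside
the cap. By~\eqref{eq:envelope}, $v(\beta)\ge v_{k}+(\beta-\beta_{k})c(\beta_{k})^{k}$, which is larger.
\end{proof}

\section{The rejection region and the power}\label{sec:power}

The likelihood ratio of $\bar\PP_{\lambda}$ with respect to $\PP_{0}$ is
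\[L=\int_{M}\ell_{s}\dd s,\qquad \ell_{s}=\exp\big(\lambda Z(s)-\lambda^{2}/2\big).\]
In integrals of $\ell$, the measure is the uniform probability on $M$. Put
\[\pi_{d}(\lambda)=\Phi\big(a_{k}(\lambda-\beta_{k}\sqrt d)\big).\]

\begin{theorem}[Limiting power and optimality]\label{thm:power}
Let $k\ge3$ and $\alpha\in(0,1)$. As $d\to\infty$, uniformly in $\lambda\ge0$:
\begin{itemize}
\item[\rm(i)] $\PP_{\lambda}\{\bT\le\alpha\}=\alpha+(1-\alpha)\,\pi_{d}(\lambda)+o(1)$, and the same holds for $\bS$.
\item[\rm(ii)] Every test of level $\alpha$, which may use $\sigma$ and $\lambda$, has power at most
$\alpha+(1-\alpha)\,\pi_{d}(\lambda)+o(1)$ on average over a uniform $e$, hence at the worst $e$.
\item[\rm(iii)] The total variation distance between $\bar\PP_{\lambda}$ and $\PP_{0}$ is $\pi_{d}(\lambda)+o(1)$.
\end{itemize}
Moreover, if $\lambda-\beta_{k}\sqrt d\to h\in\mathbb R$, then $L\to\Phi(-a_{k}h)$ in probability under $\PP_{0}$.
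\end{theorem}

In particular $\bT$ is asymptotically uniformly most powerful among the tests that are invariant under rotations.

The \emph{critical window} is the regime $d\to\infty$, $\lambda-\beta_{k}\sqrt d\to h\in\mathbb R$. There we write $p=\Phi(a_{k}h)$. As
$\sqrt N(b-\beta_{k})\to h$, Proposition~\ref{prop:planted}(ii) and~\eqref{eq:envelope} give
\begin{equation}\label{eq:window}
Z(t^{*})-\sqrt Nv_{k}\ \Longrightarrow\ \mathcal N\big(q_{k}^{k/2}h,\ 1-k\qb_{k}/2\big).
\end{equation}
The limit is positive with probability $p$. Letting $\delta\to0$ in Proposition~\ref{prop:others}(i),
\begin{equation}\label{eq:wins}
\liminf\PP_{\lambda}\{\hat t=t^{*}\}\ge p .
\end{equation}
Under~\eqref{eq:regime} with $h=+\infty$, \eqref{eq:wins} holds with $p=1$. This follows in the same way if $\beta=\beta_{k}$, and it
is Proposition~\ref{prop:others}(ii) otherwise.

\subsection{A lower bound on the power}

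\begin{proposition}[The test rejects when the planted maximum wins]\label{prop:reject}
Assume~\eqref{eq:regime}. For every $\alpha>0$, $\PP_{\lambda}\{\hat t=t^{*},\ \bT>\alpha\}\to0$, and the same holds for $\bS$.
\end{proposition}

\begin{proof}
Take $\epsilon$ so small that $x_{0}=\gamma(v(\beta)-2\epsilon)>2$. For $\theta\in[0,1]$ let $\mu_{i}$ be the eigenvalues of
$J+\theta ww^{\top}$. They are at most $\lmax(J+ww^{\top})$, which tends to $2$ in probability \citep{CDF}. By interlacing, their
empirical measure tends to the semicircle law, uniformly in $\theta$. Hence, uniformly in $x\ge x_{0}$ and in probability,
\[\frac1N\sum_{i}\frac{x}{x-\mu_{i}}\ \longrightarrow\ 1+y^{2},\qquad\text{where }y+1/y=x,\ y<1 .\]
The limit stays below $2$, uniformly in $x\ge x_{0}$. By Proposition~\ref{prop:planted}(iii), with high probability on
$\{\hat t=t^{*}\}$ we have $\sum_{i}u/(u-\omega_{i})\le2N$ for all $u\ge\sqrt Nx_{0}/\gamma$. For these $u$, $u^{2}\ge4N(k-1)/k\ge8N/3$.
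Since $\|W\|^{2}/m\to1$ and $N/m\to0$, \eqref{eq:Q} gives $Q(u)\ge5N/2$ with high probability, for both tests.

Let $\delta>0$. By Proposition~\ref{prop:planted}(iv), outside an event of probability $C\sqrt\delta+o(1)$ we have
$\lambda_{2}\le\lambda_{1}-\delta$ on $\{\hat t=t^{*}\}$. Lemma~\ref{lem:dil}(i) with $\ell=\lambda_{1}-\delta$ and $K=N/2$ bounds the
statistic by $(1-\delta/\lambda_{1})^{N/2-1}$. This tends to $0$, as $\lambda_{1}=O_{\PP}(\sqrt N)$. Let $\delta\to0$.
\end{proof}

\subsection{An upper bound on the power of every test}

We first bound the mass of the likelihood in two bands around a critical point $t$. For $s\in M$ let $r=\langle s,t\rangle$, and
let $z$ be the cosine of the angle between the projections of $s$ and $e$ on $t^{\perp}$. Then
\begin{equation}\label{eq:overlap}
\langle s,e\rangle=rc+\sqrt{(1-r^{2})(1-c^{2})}\,z .
\end{equation}

\begin{lemma}[Two bands]\label{lem:bands}
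Assume~\eqref{eq:regime}. There are $\eta_{0},\kappa>0$ with the following property. Let $\eta\le\eta_{0}$, and let $I$ be
$(c(\beta)-\eta,c(\beta)+\eta)$ or $[-\eta,\eta]$. For $N$ large, $(c,v)\in U_{\eta}$ and $\zeta\ge0$,
\[\E_{c,v}\int_{r\in I,\ |z|\ge\zeta}\ell_{s}\dd s\ \le\ CN\exp\Big(N\sup_{r\in I}f_{b}(r,v)-\kappa N\zeta^{2}\Big).\]
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, under $\PP_{c,v}$ the variable $Z(s)$ is Gaussian with mean $\sqrt Nvr^{k}+\lambda D(r,c,z)$ and variance
$D(r,r,1)$. So
\[\E_{c,v}\,\ell_{s}=(1-r^{2})^{-N/2}\exp\big(Nf_{b}(r,v)+Nb^{2}D(r,c,z)\big).\]
For $r\in I$ the density of $(r,z)$ is at most $CN(1-r^{2})^{N/2}\ee^{-Nz^{2}/2}$. By Lemma~\ref{lem:const}(iii) and continuity,
$b^{2}|D(r,c,z)|\le b^{2}D(|r|,c,1)\,z^{2}\le(\frac12-\kappa)z^{2}$ if $\eta_{0}$ is small. Multiply the three bounds.
\end{proof}

In the critical window, fix $\delta>0$ and a small $\eta>0$, and take $\epsilon$ from Proposition~\ref{prop:others}(i). Call a
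direction $e$ \emph{good} for $Y$ if the following three conditions hold, with $t^{*}=t^{*}(e)$.
\begin{itemize}
\item[(G1)] $t^{*}$ is a critical point, $|\langle e,t^{*}\rangle-c(\beta_{k})|<\eta$ and $\sqrt N(v_{k}-\epsilon)\le Z(t^{*})\le\sqrt Nv_{k}-\delta$.
\item[(G2)] Every other critical point $t$ with $Z(t)\ge\sqrt N(v_{k}-\epsilon)$ has $|\langle e,t\rangle|\le\eta$.
\item[(G3)] $\int_{B_{1}\cup B_{2}}\ell_{s}\dd s\le N^{-2}$, where
\[B_{1}=\{s:|\langle s,t^{*}\rangle-c(\beta_{k})|<\eta\},\qquad B_{2}=\{s:|\langle s,t^{*}\rangle|\le\eta,\ |\langle s,e\rangle|>2\eta\}.\]
\end{itemize}
Let $\Gamma=\Gamma(Y)$ be the set of good directions. Condition (G3) involves only two bands. The next lemma shows that it
still controls all the pairs of good directions that are not almost orthogonal.

\begin{lemma}[Good directions]\label{lem:good}
{\rm(i)} For every $e\in\Gamma$, $\displaystyle\int_{s\in\Gamma,\ |\langle s,e\rangle|>2\eta}\ell_{s}\dd s\le N^{-2}$.

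{\rm(ii)} In the critical window, $\PP_{\lambda}\{Z(t^{*})\le\sqrt Nv_{k}-\delta,\ e\notin\Gamma\}\to0$.
\end{lemma}

\begin{proof}
(i) Let $s\in\Gamma$ with $|\langle s,e\rangle|>2\eta$. The point $t^{*}(e)$ is critical, with a value at least $\sqrt N(v_{k}-\epsilon)$. If it
equals $t^{*}(s)$, then $s\in B_{1}$ by (G1) for $s$. If it does not, then $s\in B_{2}$ by (G2) for $s$. Apply (G3) for $e$.

(ii) On the event $\{Z(t^{*})\le\sqrt Nv_{k}-\delta\}$, conditions (G1) and (G2) hold with high probability, by
Propositions~\ref{prop:planted}(i) and~\ref{prop:others}(i). For (G3), let $(c,v)\in U_{\eta}$ with $v\le v_{k}-\delta/\sqrt N$.

On $B_{2}$ we have $f_{b}(r,v)\le-r^{2}/2+bv|r|^{k}\le0$, and $|z|\ge\eta$ by~\eqref{eq:overlap}. By Lemma~\ref{lem:bands} the mean
contribution of $B_{2}$ is at most $CN\ee^{-\kappa N\eta^{2}}$.

On $B_{1}$ we use Lemma~\ref{lem:Sigma}. At $(\beta_{k},c(\beta_{k}))$ the function $(b,r)\mapsto f_{b}(r,v_{k})$ vanishes with its gradient,
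and its second derivative in $r$ is negative. For small $\eta$, Taylor's formula gives
\[f_{b}(r,v_{k})\le-\kappa\,(r-c(\beta_{k}))^{2}+C\,|b-\beta_{k}|\,|r-c(\beta_{k})|+C\,(b-\beta_{k})^{2}\le C'(b-\beta_{k})^{2}=O(1/N).\]
Also $f_{b}(r,v)=f_{b}(r,v_{k})-br^{k}(v_{k}-v)$. So the mean contribution of $B_{1}$ is at most $CN\ee^{-\kappa\delta\sqrt N}$.

By Markov's inequality, (G3) fails under $\PP_{c,v}$ with a probability that tends to $0$, uniformly in these $(c,v)$.
Proposition~\ref{prop:planted}(iii) concludes.
\end{proof}

\begin{proposition}[The likelihood ratio from below]\label{prop:L}
In the critical window, $\E_{0}(1-p-L)^{+}\to0$.
\end{proposition}

\begin{proof}
\emph{The moments.} Let $\tilde L=\int_{\Gamma}\ell_{s}\dd s$ and $V=\int_{\Gamma}\ell_{s}\psi_{s}\dd s$. By Lemma~\ref{lem:good}(ii)
and~\eqref{eq:window}, $\E_{0}\tilde L=\PP_{\lambda}\{e\in\Gamma\}$ tends to a limit $1-p_{\delta}$, and $p_{\delta}\to p$ as $\delta\to0$.

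For two directions with overlap $r$, $\E_{0}\ell_{s}\ell_{s'}=\ee^{\lambda^{2}r^{k}}$. This is at most $\ee^{Nr^{2}/4}$ for $|r|\le2\eta$, if
$\eta$ is small. The overlap of two uniform directions has a density at most $C\sqrt N\ee^{-Nr^{2}/2}$. We use this for
$|r|\le2\eta$, and Lemma~\ref{lem:good}(i) for $|r|>2\eta$. For $j\in\{0,k\}$ we get
\[\E_{0}\iint_{\Gamma\times\Gamma}\ell_{s}\ell_{s'}\,|\langle s,s'\rangle|^{j}\dd s\dd s'\ \le\ CN^{-j/2}+N^{-2}.\]
So $\E_{0}\tilde L^{2}\le C$. Since $k\ge3$ and $\lambda^{2}=O(N)$, also $\lambda^{2}\,\E_{0}\|V\|^{2}\to0$.

\emph{Convexity.} Let $0<x<1-p_{\delta}$. By the Paley--Zygmund inequality, $\PP_{0}\{\tilde L\ge x\}$ is bounded away from $0$. So
there is a sequence $\epsilon_{N}\to0$ such that the set $\mathcal A=\{\tilde L\ge x,\ \lambda\|V\|\le\epsilon_{N}\}$ has a probability bounded
away from $0$. Let $Y\in\mathcal A$ and let $Y'$ be any tensor. Since $\ee^{u}\ge1+u$,
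\[L(Y')\ \ge\ \int_{\Gamma(Y)}\ell_{s}(Y)\,\ee^{\lambda\langle Y'-Y,\psi_{s}\rangle}\dd s\ \ge\ \tilde L(Y)+\lambda\langle Y'-Y,V(Y)\rangle
\ \ge\ x-\epsilon_{N}\|Y'-Y\| .\]
By the Gaussian isoperimetric inequality, the distance from $Y'$ to $\mathcal A$ is bounded in probability under $\PP_{0}$. So
$L\ge x-o_{\PP}(1)$. Let $x$ increase to $1-p_{\delta}$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
It is enough to consider sequences along which $\lambda-\beta_{k}\sqrt d\to h\in[-\infty,\infty]$ and $\lambda/\sqrt N\to\beta\in[0,\infty]$.
The argument is the same for $\bS$ and $\bT$.

\emph{Finite $h$.} Let $\phi$ be a test of level $\alpha$. By Proposition~\ref{prop:L}, its average probability of a miss is
$\E_{0}[L(1-\phi)]\ge(1-p)(1-\alpha)-o(1)$. This is (ii). Let $0<\alpha'<\alpha$. By~\eqref{eq:wins} and
Proposition~\ref{prop:reject},
\begin{equation}\label{eq:singular}
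\PP_{\lambda}\{\bT\le\alpha'\}\ge p-o(1).
\end{equation}
By invariance, Lemma~\ref{lem:exact} and Proposition~\ref{prop:L},
\[\PP_{\lambda}\{\alpha'<\bT\le\alpha\}=\E_{0}[L;\ \alpha'<\bT\le\alpha]\ge(1-p)(\alpha-\alpha')-o(1).\]
Add the two bounds and let $\alpha'\to0$. With (ii), this gives (i).

The total variation distance is $\E_{0}(1-L)^{+}\le p+o(1)$. By~\eqref{eq:singular} it is at least $p-\alpha'-o(1)$. This gives (iii).
Finally \eqref{eq:singular} gives $\E_{0}[L;\bT>\alpha']\le1-p+o(1)$. With Proposition~\ref{prop:L} we get
$\E_{0}[|L-(1-p)|;\bT>\alpha']\le\alpha'+o(1)$. As $\PP_{0}\{\bT\le\alpha'\}=\alpha'$, $L$ tends to $1-p=\Phi(-a_{k}h)$ in probability.

\emph{The case $h=-\infty$.} For $\lambda\le\lambda'$ and an independent noise $W'$, the map
\begin{equation}\label{eq:degrade}
Y\mapsto(\lambda/\lambda')\,Y+(1-\lambda^{2}/\lambda'^{2})^{1/2}\,W'
\end{equation}
sends $\PP_{\lambda'}$ to $\PP_{\lambda}$ and preserves $\PP_{0}$. So the total variation distance is nondecreasing in $\lambda$. By the
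previous case its $\limsup$ is at most $\Phi(a_{k}h')$ for every real $h'$. So it tends to $0$, and (i) to (iii) follow.

\emph{The case $h=+\infty$.} It is enough to show that the power tends to one at every level. If $\beta<\infty$, this follows
from~\eqref{eq:wins} and Proposition~\ref{prop:reject}. If $\beta=\infty$, it follows from Theorem~\ref{thm:exponent} below, whose proof
uses only Section~\ref{sec:model}.
\end{proof}

\subsection{The deficiency exponent}

\begin{theorem}[Deficiency exponent]\label{thm:exponent}
Let $k\ge3$ and $\alpha\in(0,1)$. Let $\lambda/\sqrt d\to\infty$, the dimension being fixed or not. Then
\[-\frac1{\lambda^{2}}\log\PP_{\lambda}\{\bS>\alpha\}\ \longrightarrow\ \frac{\rho^{2}}{2(1+\rho^{2})}=\frac{k}{2(3k-2)} .\]
If also $d\to\infty$, the same holds for $\bT$.
\end{theorem}

The condition $d\to\infty$ cannot be dropped for $\bT$: at fixed $d$ and odd $k$ its exponent is smaller
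\citep[Theorem~2]{ADD26}. The upper bound on the probability adapts the proof of their closed-form bound. The new point is
to apply it to three-dimensional sections of the tensor.

\begin{proof}
\emph{The upper bound.} Fix $\delta\in(0,1/2)$. Outside an event of probability at most $2\ee^{-(1-\delta)^{2}\lambda^{2}/2}$, we have
$Z(e)\ge\delta\lambda$ and $\|W\|\le\sqrt m+2\lambda$. We work on the event where both hold.

Suppose that $\lambda_{2}\le(1-\delta)\lambda_{1}$, and let $\ell=(1-\delta/2)\lambda_{1}$. For $u\ge\ell$, $\sum_{i}u/(u-\omega_{i})\le2N/\delta$. Also
$Q(u)\ge\kappa\lambda^{2}$ for $\bS$, and $Q(u)\ge\kappa\min(m,\lambda^{2})$ for $\bT$ by~\eqref{eq:Q}, with $\kappa$ depending on $\delta$. In
both cases the lower bound, divided by $N$, tends to infinity. By Lemma~\ref{lem:dil}(i) the test eventually rejects.

So a miss forces $Z^{|\hat t}(s)>(1-\delta)\lambda_{1}$ for some $s$. Let $F$ be a three-dimensional subspace that contains $e$,
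$\hat t$ and $s$. Let $\Pi_{F}$ be the projection onto the symmetric tensors over $F$. Its range contains the orthogonal tensors
$\psi_{\hat t}$ and $P_{\hat t}^{\perp}\psi_{s}$. With $\rho'=(1-\delta)\rho$, \eqref{eq:helixbounds} gives
\[\|\Pi_{F}Y\|^{2}\ge(1+\rho'^{2})\lambda_{1}^{2}\ge(1+\rho'^{2})Z(e)^{2}.\]
Let $\chi=\sup_{F\ni e}\|\Pi_{F}W-X(e)\psi_{e}\|$, the supremum being over the three-dimensional subspaces. As
$\|\Pi_{F}Y\|^{2}\le Z(e)^{2}+\chi^{2}$, a miss forces $\chi-\rho'X(e)\ge\rho'\lambda$. The variable $\chi$ is a $1$-Lipschitz function of the
part of $W$ orthogonal to $\psi_{e}$, and $\chi\le3^{k/2}\cX$. So $\chi-\rho'X(e)$ is $(1+\rho'^{2})^{1/2}$-Lipschitz with mean at most
$C\sqrt N$. The probability of the last event is at most
\[\exp\Big(-\frac{(\rho'\lambda-C\sqrt N)^{2}}{2(1+\rho'^{2})}\Big).\]
Let $\delta\to0$.

\emph{The lower bound.} Put $a=\lambda/(1+\rho^{2})$ and $\tau=1/(m\lambda^{2})$. As $m\le d^{k}$, $\log(1/\tau)=O(\log\lambda)$. If
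$\lambda_{2}=a+O(\sqrt N)$ and $\lambda_{1}-\lambda_{2}\le\tau$, then both statistics tend to $1$ by Lemma~\ref{lem:dil}(ii).

Let $t$ be at an angle at most $\sqrt N/\lambda$ from $e$. Then $\lambda\|P_{t}^{\perp}\psi_{e}\|$ and $\lambda(1-c^{k})$ are $O(\sqrt N)$. Take a
unit vector $w\perp t$ and the unit tensor $\Psi=\binom k2^{1/2}\operatorname{Sym}(t^{\otimes(k-2)}\otimes w\otimes w)$. Its normalised Hessian
at $t$ is $ww^{\top}/\rho$. So its second maximum at $t$ is $1/\rho$, by~\eqref{eq:helixbounds}. Write $P_{t}^{\perp}Y=\xi\Psi+V$ with
$V\perp\Psi$. The variable $\xi$ is Gaussian with variance $1$ and mean $O(\sqrt N)$, and it is independent of $V$.
By~\eqref{eq:helixbounds}, the supremum of the absolute value of the helix of $V$ has mean $O(\sqrt N)$. So it is at most
$C\sqrt N$ with probability at least $1/2$.

Suppose that this holds and that $\xi\in[\rho a,\rho a+1]$. Then $\lambda_{2}^{t}=a+O(\sqrt N)$, and all the eigenvalues of $\Omega_{t}$ but one
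are $O(\sqrt N)$. Suppose also that $Z(t)-\lambda_{2}^{t}\in[\tau/2,\tau]$. Then
$|\det\nabla^{2}Z(t)|\ge(\tau/2)(a/2)^{N-1}$. A critical point with these properties is the global maximiser, and the test misses.

The points $t$ under consideration have a volume at least $(\kappa/\lambda)^{N}$, and there $p_{\nabla Z(t)}(0)\ge\ee^{-CN}$.
By~\eqref{eq:kr}, the probability of a miss is at least
\[\ee^{-CN}\,\frac{\tau^{2}}{\lambda}\,\exp\Big(-\tfrac12\big(\lambda-a+C\sqrt N\big)^{2}-\tfrac12\big(\rho a+C\sqrt N\big)^{2}\Big).\]
Since $(\lambda-a)^{2}+\rho^{2}a^{2}=\lambda^{2}\rho^{2}/(1+\rho^{2})$ and $N=o(\lambda^{2})$, this is the matching bound.
\end{proof}

\section{Minimax estimation of the direction}\label{sec:estim}

For an estimator $\hat e$ let $R_{\lambda}(\hat e)=\E[1-\langle\hat e,e\rangle^{2}]$, with $e$ uniform, and let
$R(\lambda)=\inf_{\hat e}R_{\lambda}(\hat e)$. The risk of $\hat t$ is the same at every $e$. So the minimax risk lies between $R(\lambda)$
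and $R_{\lambda}(\hat t)$.

\begin{theorem}[Minimaxity at every amplitude]\label{thm:estim}
Let $k\ge3$. Then $R_{\lambda}(\hat t)/R(\lambda)\to1$ as $d+\lambda\to\infty$. As $d\to\infty$, uniformly in $\lambda\ge0$,
\[R(\lambda)=1-q\big(\max\{\lambda/\sqrt d,\beta_{k}\}\big)\,\pi_{d}(\lambda)+o(1).\]
If $\lambda/\sqrt d\to\infty$, the dimension being fixed or not, then $R(\lambda)\sim(d-1)/(k\lambda^{2})$.
\end{theorem}

For a fixed value of $\lambda/\sqrt d$ other than $\beta_{k}$, the limiting overlap of $\hat t$ and its optimality are due to
\citet{JLM}. The case of fixed $d$ is due to \citet{ADD26}. What is new is the critical window and the uniformity.

\begin{proof}
We pass to sequences along which $\lambda/\sqrt N\to\beta\in[0,\infty]$ and $\lambda-\beta_{k}\sqrt d\to h\in[-\infty,\infty]$. If $\beta<\infty$, then
$d\to\infty$.

\emph{The case $\beta=\infty$.} Let $\phi$ be the angle between $\hat t$ and $e$, and $c=\cos\phi$. From $Z(\hat t)\ge Z(e)$ and
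$\nabla Z(\hat t)=0$,
\[c^{k}\ge1-2\cX/\lambda,\qquad k\lambda|c|^{k-1}\sin\phi=\|\nabla X(\hat t)\|\le k\cX .\]
Treating separately $\cX\le\lambda/4$ and $\cX>\lambda/4$, we get $\lambda\sin\phi\le4\cX$. Let $\delta\le1/4$. On $\{\cX\le\delta\lambda\}$ we have
$\|\hat t-e\|\le C\delta$, so $\|\nabla X(\hat t)-\nabla X(e)\|\le C\delta\cX$ and
\[\lambda\sin\phi\le\frac{\|\nabla X(e)\|+C\delta\cX}{k(1-2\delta)} .\]
Now $\E\|\nabla X(e)\|^{2}=kN$, and $\E[\cX^{2};\cX>\delta\lambda]\le\E\cX^{4}/(\delta\lambda)^{2}=o(N)$. Letting $\delta\to0$ gives
$R_{\lambda}(\hat t)\le(1+o(1))N/(k\lambda^{2})$. The Bayesian Cram\'er--Rao bound of \citet[Theorem~4(i)]{ADD26} states that
$R\ge(N-dR)^{2}/(Nk\lambda^{2})$ for the risk $R$ of any estimator; its proof does not use the parity of $k$. As $R(\lambda)\to0$, it gives
the matching lower bound.

\emph{The case $\beta<\infty$, $h>-\infty$.} Put $p=\Phi(a_{k}h)$ and $q=q(\beta)$. By~\eqref{eq:wins} and
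Proposition~\ref{prop:planted}(i), $R_{\lambda}(\hat t)\le1-qp+o(1)$. As $1-qp>0$, it remains to prove $R(\lambda)\ge1-qp-o(1)$.

Given $Y$, draw $e'$ from the posterior $\ell_{s}\dd s/L$, independently of $e$. Then $(e',Y)$ has the law of $(e,Y)$. For every
estimator,
\begin{equation}\label{eq:replica}
\E\langle\hat e,e\rangle^{2}\le\E\big\|\E[ee^{\top}\mid Y]\big\|_{F}=\E\Big(\E\big[\langle e,e'\rangle^{2}\mid Y\big]^{1/2}\Big).
\end{equation}
We claim that, for every $\zeta>0$,
\begin{equation}\label{eq:same}
\PP\big\{t^{*}(e)=t^{*}(e'),\ |\langle e,e'\rangle|>q+2\zeta\big\}\to0 .
\end{equation}
Let $f_{*}=f_{\beta}(c(\beta),v(\beta))=-g(v(\beta))$, let $\kappa$ be as in Lemma~\ref{lem:bands}, and let $\eta$ be small compared with
$\zeta$. By Proposition~\ref{prop:planted}(i) and~\eqref{eq:overlap}, on the event in~\eqref{eq:same} the point $e'$ lies with high
probability in the set $B=\{|r-c(\beta)|<\eta,\ |z|\ge\zeta\}$ around $t^{*}(e)$. Given $(e,Y)$, this has probability
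$L^{-1}\int_{B}\ell_{s}\dd s$. By Lemma~\ref{lem:bands}, Markov's inequality and Proposition~\ref{prop:planted}(iii), with high probability
\[\int_{B}\ell_{s}\dd s\le\exp\big(N(f_{*}-\kappa\zeta^{2}/2)\big).\]
To bound $L$ from below, let $\mathcal C$ be the event that some critical point has $|v-v(\beta)|<\eta$. It has high probability under
$\bar\PP_{\lambda}$. By~\eqref{eq:kr2} with $\lambda=0$, $\PP_{0}(\mathcal C)\le CN\exp(N(-f_{*}+\kappa\zeta^{2}/8))$ if $\eta$ is small. Since
$\bar\PP_{\lambda}(\mathcal C\cap\{L\le x\})\le x\,\PP_{0}(\mathcal C)$, we have $L\ge\exp(N(f_{*}-\kappa\zeta^{2}/4))$ with high probability. This
proves~\eqref{eq:same}.

If $h=+\infty$, then $t^{*}(e)=\hat t=t^{*}(e')$ with high probability, and \eqref{eq:replica} and~\eqref{eq:same} conclude.

If $h$ is finite, take $\delta$ and $\eta$ as in the definition of $\Gamma$, and let $\mathcal E=\{\lambda_{1}\ge\sqrt Nv_{k}+\delta\}$. This event
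depends only on $Y$. By Proposition~\ref{prop:others}(i) and~\eqref{eq:window}, $\limsup\PP(\mathcal E)\le p$, and with high probability
$t^{*}(e)=\hat t=t^{*}(e')$ on $\mathcal E$. On the complement of $\mathcal E$, both $e$ and $e'$ are good, except with probability
$C\delta+o(1)$; this follows from Lemma~\ref{lem:good}(ii) and~\eqref{eq:window}. By Lemma~\ref{lem:good}(i),
\[\PP\big\{e,e'\in\Gamma,\ |\langle e,e'\rangle|>2\eta\big\}\le\bar\PP_{\lambda}\{L<1/N\}+1/N\le2/N .\]
So the right-hand side of~\eqref{eq:replica} is at most $(q+2\zeta)p+2\eta+C\sqrt\delta+o(1)$. Let $\zeta$, $\eta$ and $\delta$ tend to $0$.

\emph{The case $\beta<\infty$, $h=-\infty$.} By~\eqref{eq:degrade}, $R(\lambda)$ is nonincreasing in $\lambda$. By the previous case,
$\liminf R(\lambda)\ge1-q_{k}\Phi(a_{k}h')$ for every real $h'$. So $R(\lambda)\to1$, and $R_{\lambda}(\hat t)\to1$.
\end{proof}

\section{Scope: what remains open}\label{sec:scope}

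The optimality in Theorem~\ref{thm:power} is a statement about large $d$ at fixed $k$, and we give no rate of convergence.
In small dimension $\bT$ can lose a sizeable amount of power, as the simulations of \citet{ADD26} show. When $\lambda/\sqrt d$
tends to a finite $\beta>\beta_{k}$, the probability of a miss tends to zero, but we do not identify its rate;
Theorem~\ref{thm:exponent} covers only $\beta=\infty$. Finally, both tests need the global maximiser of $Z$, and nothing here concerns
the cost of computing it.

\appendix

\section{The constants and the complexity}\label{app:const}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
The function that defines $\beta_{k}^{2}$ tends to infinity at $0$ and at $1$. At a minimiser $q$, the function
$\beta_{k}^{2}x^{k}+x+\log(1-x)$ vanishes with its derivative. So $q$ solves~\eqref{eq:q} with $\beta=\beta_{k}$, and
$-\log\qb-q=q^{2}/(k\qb)$.

(i) The function $\phi(x)=-\log(1-x)-x-x^{2}/(\frac{12}5-2x)$ vanishes at $0$, and
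\[\phi'(x)=\frac{2x(x-\frac35)(x-\frac45)}{(1-x)(\frac{12}5-2x)^{2}} .\]
Its only local minimum in $(0,1)$ is $\phi(\frac45)=\log5-\frac85>0$. So $\phi>0$ on $(0,1)$. At $x=q$ this gives
$k\qb<\frac25+2\qb$, that is $(k-2)\qb<\frac25$. Hence $(k-1)\qb<\frac45$, and $q^{k-2}\ge1-(k-2)\qb>\frac35$. In particular
$q>(k-2)/(k-1)$, and beyond this point $x^{k-2}(1-x)$ decreases. So $q=q_{k}$, and $q(\beta)$ is smooth and increasing as stated. The
bounds of (i) therefore hold for all $\beta\ge\beta_{k}$.

(ii) The first identity is~\eqref{eq:q}. The maximum of $\theta_{\beta}$ on $[0,1]$ is at $c^{2}=1-2/k$. By~\eqref{eq:q},
\[\big(\theta_{\beta}(c(\beta))\max\theta_{\beta}\big)^{2}=\frac{u_{k}}{q^{k-2}},\qquad u_{k}=4\Big(1-\frac1k\Big)^{2}\Big(1-\frac2k\Big)^{k-2}.\]
One has $\log(u_{k}/4)=-2+\sum_{j\ge1}\frac2j\big(\frac{2^{j}}{j+1}-1\big)k^{-j}$, with nonnegative coefficients. So
$u_{k}\le u_{3}=\frac{16}{27}<\frac35<q^{k-2}$.

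(iii) At $r=c(\beta)$, $D=\sum_{j\ge2}\binom kjq^{k-j}\qb^{j}\le\binom k2\qb^{2}$. For $k\ge4$ we have $(k-1)\qb<\frac35$, so
$\beta^{2}D\le(k-1)\qb/(2q^{k-2})<\frac12$. For $k=3$, $\beta^{2}D=\qb+\qb^{2}/(3q)<\frac25+\frac4{45}<\frac12$. At $r=0$,
$\beta^{2}D=\qb^{k/2-1}/(kq^{k-2})<\frac59\sqrt{2/5}<\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Sigma}]
With $\theta=\theta_{\beta}(c)$ and $\mathrm{d}y/\mathrm{d}v=-\gamma y^{2}/(1-y^{2})$,
\begin{equation}\label{eq:grad}
\partial_{v}\Sigma_{\beta}=-v+\beta c^{k}+\gamma y,\qquad
\partial_{c}\Sigma_{\beta}=\partial_{c}f_{\beta}=-\frac{c}{1-c^{2}}\,(\theta-y)\Big(\theta-\frac1y\Big).
\end{equation}

(i) At $(c(\beta),v(\beta))$, equation~\eqref{eq:q} gives
\[\beta c^{k}=\frac{q}{\sqrt{k\qb}},\qquad k\beta^{2}q^{k-1}\qb=q,\qquad v=\frac{1+(k-1)\qb}{\sqrt{k\qb}} .\]
So $y=\sqrt{(k-1)\qb}=\theta$ and $\gamma y=\sqrt{k\qb}=v-\beta c^{k}$. The gradient vanishes by~\eqref{eq:grad}, and
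$2\Sigma_{\beta}=1-q-k\qb+y^{2}=0$. There $\theta'=-y(2-k\qb)/(c\qb)$. Differentiating~\eqref{eq:grad},
\[\partial_{c}^{2}\Sigma_{\beta}=-\frac{(1-y^{2})(2-k\qb)}{\qb^{2}},\qquad
\partial_{c}\partial_{v}\Sigma_{\beta}=\sqrt{\frac{kq}{\qb}},\qquad
\partial_{v}^{2}\Sigma_{\beta}=-\frac{1+\qb}{1-y^{2}} .\]
The determinant is $\big((1+\qb)(2-k\qb)-kq\qb\big)/\qb^{2}=2(1-y^{2})/\qb^{2}>0$.

(ii) At the same point, $\beta vc^{k}=q^{2}/(k\qb)+q$ and $\beta^{2}q^{k}=q^{2}/(k\qb)$. Hence
\[2f_{\beta}=\log\qb+q+\beta^{2}q^{k},\qquad \beta\,\partial_{\beta}f_{\beta}=\beta vc^{k}-\beta^{2}q^{k}-q=0 .\]
The first expression vanishes at $\beta=\beta_{k}$, by Lemma~\ref{lem:const}. Then $g(v_{k})=0$, as $\Sigma_{\beta_{k}}=0$ there.

Take $\beta=\beta_{k}$ and $v=v_{k}$. By Lemma~\ref{lem:const}(ii), $\theta<1/y$ on $[0,1]$. So $\partial_{c}f_{\beta}$ has the sign of $\theta-y$. The
function $\theta$ increases from $0$ and then decreases, and it equals $y$ at $c(\beta_{k})$, on its decreasing branch. So on
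$[0,c(\beta_{k})]$ the function $f_{\beta}$ first decreases and then increases. It vanishes at both ends, hence it is negative in between.
For odd $k$ and $c<0$, $f_{\beta}\le\frac12\log(1-c^{2})<0$.
\end{proof}

\section{The determinant of a spiked GOE matrix}\label{app:goe}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Write $x=\gamma v$, $A=J+\theta ww^{\top}$ and $\Delta=y^{-N}\ee^{Ny^{2}/2}$. Let $\xi$ be a standard Gaussian variable.

\emph{The signed determinant.} For a principal submatrix $J_{n}$ of size $n$, only the products of disjoint transpositions
contribute to the mean determinant. So $\E\det(x\,\Id-J_{n})=\E(x+i\xi/\sqrt N)^{n}$. We may take for $w$ a coordinate vector, and then
\[\E\det(x\,\Id-A)=\E\Big[\Big(x+\frac{i\xi}{\sqrt N}\Big)^{N-1}\Big(x-\theta+\frac{i\xi}{\sqrt N}\Big)\Big].\]
Shift the contour of $\xi$ by $i\sqrt Ny$ and use $x-y=1/y$. This gives
\[\frac{\E\det(x\,\Id-A)}{\Delta}=\E\Big[\Big(1+\frac{iy\xi}{\sqrt N}\Big)^{N-1}\ee^{-i\sqrt Ny\xi}\Big(1-\theta y+\frac{iy\xi}{\sqrt N}\Big)\Big].\]
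The integrand is at most $C(1+|\xi|)\,\ee^{y^{2}\xi^{2}/2}$ in modulus, and it tends to $(1-\theta y)\,\ee^{y^{2}\xi^{2}/2}$. As $y$ is bounded
away from $1$, the ratio is $(1-\theta y)/\sqrt{1-y^{2}}+o(1)$, uniformly.

\emph{The second moment.} Let $a=(x_{0}-2)/2$ and $\tilde D=\prod_{i}\max(|x-\mu_{i}(J)|,a)$, the $\mu_{i}(J)$ being the eigenvalues of $J$.
By the Hoffman--Wielandt inequality, $\log\tilde D$ is a $(\sqrt2/a)$-Lipschitz function of a standard Gaussian vector. So
$\|\tilde D\|_{2}\le C\,\E\tilde D$. Also $\tilde D\ge|\det(x\,\Id-J)|$, and $\tilde D=\det(x\,\Id-J)$ on the event $\{\lmax(J)\le2+a\}$, which has
high probability. By the Cauchy--Schwarz inequality, $\E\tilde D\le\E\det(x\,\Id-J)+o(\E\tilde D)$. Hence $\|\tilde D\|_{2}\le C\Delta$.

From $J$ to $A$ all the eigenvalues move in the same direction, by a total amount $|\theta|$. So
$|\det(x\,\Id-A)|\le\ee^{|\theta|/a}\tilde D$, and $\E\cD^{2}\le C$.

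\emph{The absolute value.} For $|\theta|\le1$, $\lmax(A)\le\lmax(J+ww^{\top})$, which tends to $2$ in probability \citep{CDF}. So the
determinant is positive with high probability. By the bound on the second moment, its negative part has mean $o(\Delta)$.
\end{proof}

\end{document}
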